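\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Lipman--Zariski Problem for Galois Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{3}

\begin{abstract}
We prove that a complex variety with locally free tangent sheaf is smooth as soon as it is a Galois cover of a variety with rational singularities in codimension two. In particular the Lipman--Zariski conjecture, to which a counterexample has recently been announced, holds for all Galois covers of smooth varieties, whatever the dimension, the group and the branch divisor. More generally, every free summand of the tangent sheaf of such a cover comes from a smooth factor. We deduce that a variety with rational singularities whose tangent sheaf is flat with finite monodromy has only quotient singularities, and that a rational surface singularity with decomposable tangent sheaf is a cyclic quotient.
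\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Lipman--Zariski problem asks whether a complex variety with locally free tangent sheaf has to be smooth. Lipman showed that such a variety is normal~\cite{lipman}. A positive answer has since been obtained for hypersurfaces~\cite{schejastorch}, positively graded rings~\cite{hochster}, complete intersections~\cite{kallstrom}, varieties that are smooth in codimension two~\cite{svs,flenner}, log terminal and log canonical spaces~\cite{gkkp,druel,grafkovacs}, rational singularities~\cite{kebekusschnell}, and surface singularities of small genus~\cite{graf,bergnergraf}. In a preprint of September 2026 however OpenAI constructed a singular normal surface with free tangent sheaf~\cite{openai}, and the problem has become to find out which geometric conditions exclude such examples.
\\

A natural place to look for these conditions is Noether normalization. Every affine variety is a finite cover of affine space, so the existence of a finite map to a smooth variety says nothing. One can ask what happens when the cover is \emph{Galois}. This does not make the singularities mild, as by taking a Galois closure one sees that every normal affine variety is a finite quotient of a Galois cover of affine space. None of the results above applies to such covers in general, and as far as we know the problem was open even for abelian covers of the plane.
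\\

We solve it here in all dimensions. If $Y\to X$ is a Galois cover of normal varieties, $X$ has rational singularities in codimension two, and the tangent sheaf of $Y$ is locally free, then $Y$ is smooth (Theorem~\ref{smooth}). Nothing is assumed about the ramification. In fact the tangent sheaf need not be free: if its stalk at a point has a free direct summand of rank $r$, then near that point $Y$ is analytically a product with $\C^r$ (Theorem~\ref{summand}).
\\

The result is also of use when read from the side of $X$. Greb, Kebekus and Peternell proved that a log terminal variety whose smooth locus has flat tangent bundle has only quotient singularities~\cite{gkp}. Their proof uses that a cover which is \'etale in codimension one is again log terminal. Rational singularities are not preserved by such covers, and our theorem removes the need for this. We obtain the same conclusion for rational singularities, provided that the monodromy is finite. Unlike in the log terminal case some condition on the monodromy is now necessary.
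\\

Since the work of van Straten and Steenbrink~\cite{svs} the usual approach has been to show that all one-forms on the smooth locus extend to a resolution. On a Galois cover this is false. We show instead that the particular forms dual to an equivariant frame extend. Their exterior derivatives record the Lie algebroid structure of the tangent sheaf in that frame, and taking a trace gives an invariant form of degree $\dim Y-1$. That form comes from $X$, and therefore has no poles. It follows that differentiation would lower the order of a pole of the dual frame, whereas along a suitable exceptional divisor it cannot do so.
\\

The plan is the following. Section~\ref{forms} collects what we need about reflexive forms, and locates the worst pole of a reflexive one-form (Proposition~\ref{pole}). In section~\ref{frames} we construct the invariant form and prove the main theorems. Section~\ref{flat} has the applications to flat and split tangent sheaves. In section~\ref{further} we compare the proof with earlier ones and discuss the hypotheses.

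\subsection{Remark on notation}
Varieties are irreducible and defined over $\C$. A \emph{Galois cover} is a finite surjective morphism $f:Y\to X$ of normal varieties such that $\C(Y)/\C(X)$ is a Galois extension. Its group $G$ then acts on $Y$, and $X=Y/G$. For $Y$ normal we write $\cT_Y$ for the sheaf of derivations, and $\Omega_Y^{[p]}$ for the sheaf of \emph{reflexive} $p$-forms, i.e.\ of regular $p$-forms on the smooth locus $Y_{\reg}$. The sheaves $\cT_Y$ and $\Omega_Y^{[1]}$ are dual to each other. A vector field $v$ \emph{vanishes} at a point $y$ if $v(\cO_{Y,y})\subset\fm_y$. A property holds \emph{in codimension two} if it holds outside a closed subset of codimension at least three. As normal curves are smooth, the dimension $n$ will always be at least two.

\section{Reflexive differential forms}\label{forms}

\subsection{Orders along divisors}
Let $E$ be a prime divisor on a normal variety of dimension $n$, and let $\cO_E$ be the local ring of the variety at the generic point of $E$. Choose a uniformizer $z$, and elements $x_2,\dots,x_n\in\cO_E$ that restrict to a transcendence basis of $\C(E)$. Every rational $p$-form $\varphi$ can be expanded in the wedge products of
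\begin{equation}\label{logframe}
\frac{dz}{z},\ dx_2,\ \dots,\ dx_n,
\end{equation}
and we let $\ord_E\varphi$ be the smallest valuation of a coefficient. This is independent of the choices, as (\ref{logframe}) is a basis of the logarithmic one-forms at the generic point of $E$. If $\ord_E\varphi\geq m$ we write
\begin{equation}\label{leading}
\varphi=z^m\left(\frac{dz}{z}\wedge\varphi'+\varphi''+O(z)\right),
\end{equation}
where $\varphi'$ and $\varphi''$ are rational forms on $E$, of degrees $p-1$ and $p$. Such expansions can be multiplied, and
\begin{equation}\label{derivative}
d\varphi=z^m\left(\frac{dz}{z}\wedge\left(m\varphi''-d\varphi'\right)+d\varphi''+O(z)\right).
\end{equation}
The form $\varphi$ is regular at the generic point of $E$ if and only if (\ref{leading}) holds with $m=0$ and $\varphi'=0$. In that case $\varphi''$ is the restriction $\varphi|_E$.

\subsection{Forms on the base of a cover}
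The first lemma is well known (see e.g.~\cite{brion}), and in the above notation it has a short proof.

\begin{lemma}\label{descent}
Let $f:Y\to X$ be a Galois cover with group $G$. Every $G$-invariant reflexive form on $Y$ is the pull-back of a reflexive form on $X$.
\end{lemma}
\begin{proof}
By Galois descent an invariant form equals $f^*\varphi$ for a rational form $\varphi$ on $X$. Let $D\subset X$ be a prime divisor, and $D'\subset Y$ a prime divisor over it, with ramification index $e$. A basis (\ref{logframe}) for $D$ pulls back to a basis of the logarithmic forms along $D'$, so $\ord_{D'}f^*\varphi=e\ord_D\varphi$. Hence $\ord_D\varphi\geq 0$. The residue of $f^*\varphi$ along $D'$ is zero, and it is $e$ times the pull-back of the residue of $\varphi$ along $D$. Therefore $\varphi$ is regular along every $D$.
\end{proof}

Rationality of the singularities of $X$ will only be used through the following condition.

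\begin{definition}
A normal variety $X$ of dimension $n$ has \emph{property \textup{(E)}} if, for a resolution $\rho:\tX\to X$, the inclusion
$$\rho_*\Omega^{n-1}_{\tX}\subset\Omega_X^{[n-1]}$$
is an equality in codimension two.
\end{definition}

This does not depend on the resolution, and by flat base change it is inherited by varieties that are \'etale over $X$. Kebekus and Schnell proved that on a variety with rational singularities the reflexive forms of every degree extend to regular forms on any resolution~\cite[Corollary 1.8]{kebekusschnell}. Thus we have:

\begin{theorem}[Kebekus--Schnell]\label{KS}
A normal variety with rational singularities in codimension two has property \textup{(E)}.
\end{theorem}

\subsection{Poles of one-forms}
\subsubsection{Background material}\label{background}
Let $Y$ be a normal variety. We shall always work with the functorial log resolution $\pi:\tY\to Y$, see~\cite[Theorems 3.35 and 3.36]{kollar}. It is a composition of blow-ups with centres over the singular locus, and the preimage of the singular locus is a simple normal crossing divisor $\Delta=\sum_i E_i$. In particular there is a divisor
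$$F=\sum_i a_iE_i,\qquad\text{with all } a_i>0,$$
such that $-F$ is $\pi$-ample. We use three known results.
\begin{enumerate}
\item[(a)] Every vector field on $Y$ lifts to a section of $\cT_{\tY}(-\log\Delta)$, by~\cite[Corollary 4.7]{gkk}.
\item[(b)] One has $\pi_*\Omega^1_{\tY}(\log\Delta)=\pi_*\Omega^1_{\tY}$. This is due to Graf and Kov\'acs~\cite[Theorem 3.1]{grafkovacs}, and needs no assumption on the singularities besides normality.
\item[(c)] If $D$ is a simple normal crossing divisor on a smooth projective variety $Z$, then a line bundle with a non-zero map to $\Omega^1_Z(\log D)$ has Iitaka dimension at most one. This is the Bogomolov--Sommese vanishing theorem~\cite[Corollary 6.9]{esnaultviehweg}.
\end{enumerate}

\subsubsection{The worst pole}
A reflexive one-form can have poles on $\tY$, but the worst of them has a very particular shape. The method of the following proof, which combines the negativity of the exceptional divisor with the residue sequence, is that of~\cite{gkk,gkkp}, and the statement refines the case of one-forms in Flenner's theorem~\cite{flenner}.

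\begin{proposition}\label{pole}
Let $\theta$ be a reflexive one-form on a normal variety $Y$ that does not extend to a regular form on $\tY$. Then there is a component $E$ of $\Delta$ such that $W=\pi(E)$ has codimension two, and along which
\begin{equation}\label{shape}
\theta=z^{-m}\left(\alpha+O(z)\right),\qquad m>0,
\end{equation}
where $\alpha$ is a rational one-form on $E$ with non-zero restriction to a general fibre of $E\to W$.
\end{proposition}
The absence of a term in $dz/z$ from (\ref{shape}) is part of the assertion.
\begin{proof}
Put $m_i=\max(0,-\ord_{E_i}\theta)$ and $M=\sum_i m_iE_i$. Then $\theta$ is a section of $\Omega^1_{\tY}(\log\Delta)\otimes\cO_{\tY}(M)$, and $M\neq 0$ by (b). Choose an index $i$ for which $c=m_i/a_i$ is maximal, and put $E=E_i$, $m=m_i$ and $W=\pi(E)$. We have $m>0$, and the section $\theta$ does not vanish identically on $E$.

Let $Z$ be a connected component of a general fibre of $E\to W$. It is smooth and projective, and has positive dimension as $E$ is exceptional. The other components of $\Delta$ cut out simple normal crossing divisors $D_E$ on $E$ and $D$ on $Z$. In the decomposition
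$$-M=-cF+(cF-M)$$
the first term is $\pi$-ample, and the second is an effective $\mathbb{Q}$-divisor supported on the components other than $E$. Therefore $A=\cO_{\tY}(-M)|_Z$ is a big line bundle, and in particular $\mathrm{Hom}(A,\cO_Z)=0$.

Now $\theta$ gives a non-zero map $A\to\Omega^1_{\tY}(\log\Delta)|_Z$. Consider the residue sequence
$$0\to\Omega^1_E(\log D_E)|_Z\to\Omega^1_{\tY}(\log\Delta)|_Z\to\cO_Z\to 0$$
and the conormal sequence of the fibre
$$0\to\cO_Z^{\oplus\dim W}\to\Omega^1_E(\log D_E)|_Z\to\Omega^1_Z(\log D)\to 0.$$
By the first one the map takes values in $\Omega^1_E(\log D_E)|_Z$. Since $Z$ is general, this says that the leading term of $\theta$ along $E$ does not involve $dz/z$. By the second one the induced map $A\to\Omega^1_Z(\log D)$ is non-zero, i.e.\ $\alpha|_Z\neq 0$. Finally (c) forces $\dim Z=1$, so that $\dim W=\dim Y-2$.
\end{proof}

\section{Free summands of the tangent sheaf}\label{frames}
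Throughout this section $f:Y\to X$ is a Galois cover of dimension $n$ with group $G$, the variety $X$ has property (E), and $y$ is a point of $Y$. If $G_y$ is the stabilizer of $y$, then $Y/G_y\to X$ is \'etale at the image of $y$. Since we only study $Y$ near $y$, we can replace $X$ by a neighbourhood of that image in $Y/G_y$. So we assume from now on that $G$ fixes $y$ and that $X$ and $Y$ are affine, and we shrink them further when needed.

\subsection{Equivariant frames}
Write $R=\cO_{Y,y}$ and $T=\cT_{Y,y}$, so that $T^*=\Omega^{[1]}_{Y,y}$. The pairing
\begin{equation}\label{pairing}
T\times T^*\to\C,\qquad (v,\theta)\mapsto\theta(v)(y),
\end{equation}
is $G$-invariant. Let $N\subset T$ and $N'\subset T^*$ be its two kernels. They contain $\fm_yT$ and $\fm_yT^*$, so $T/N$ and $T^*/N'$ are dual representations of $G$, of some finite dimension $\ell$.

\begin{lemma}\label{frame}
There are $v_1,\dots,v_\ell\in T$ and $\theta_1,\dots,\theta_\ell\in T^*$ with
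$$\theta_k(v_j)=\delta_{jk},$$
such that the complex vector spaces spanned by the $v_j$ and by the $\theta_k$ are $G$-stable.
\end{lemma}
\begin{proof}
As $G$ is finite we can choose $G$-stable vector space complements $V$ of $N$ and $V'$ of $N'$, and (\ref{pairing}) identifies $V'$ with $V^*$. The inclusion of $V$ and the evaluation of the elements of $V'$ give equivariant $R$-linear maps
$$R\otimes_{\C}V\overset{i}{\longrightarrow}T\overset{p}{\longrightarrow}R\otimes_{\C}V.$$
The composition $pi$ is the identity modulo $\fm_y$, hence invertible. Take a basis $v_j$ of $V$, and let the $\theta_k$ be the components in this basis of the equivariant map $(pi)^{-1}p$.
\end{proof}

We fix such $v_j$ and $\theta_k$, and may assume that they are defined on all of $Y$. Notice that they are dual bases of dual representations of $G$, and that the classes of the $\theta_k$ form a basis of $T^*/N'$.

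\subsection{The structure equation}
When $\ell=n$ the two-forms $d\theta_k$ encode the brackets $[v_i,v_j]$. They are not invariant, so property (E) says nothing about them directly. After multiplication by a form of complementary degree however they can all be expressed through a single invariant form, and this is so for any $\ell$.

\begin{lemma}\label{structure}
For every $G$-invariant reflexive $(n-2)$-form $\eta$ on $Y$ there is a reflexive $(n-1)$-form $\beta$ on $X$ such that
\begin{equation}\label{key}
\eta\wedge d\theta_k=\theta_k\wedge f^*\beta\qquad\text{for } k=1,\dots,\ell.
\end{equation}
\end{lemma}
\begin{proof}
Denote contraction with a vector field $v$ by $\iota_v$. The map
$$(v,\theta)\mapsto\iota_v(\eta\wedge d\theta)$$
is $\C$-bilinear and $G$-equivariant, and the tensor $\sum_jv_j\otimes\theta_j\in T\otimes_{\C}T^*$ is invariant. By Lemma~\ref{descent} there is therefore a reflexive form $\beta$ on $X$ with
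\begin{equation}\label{beta}
f^*\beta=\sum_{j=1}^{\ell}\iota_{v_j}\left(\eta\wedge d\theta_j\right).
\end{equation}
If $\tau$ is an $n$-form and $\theta$ a one-form then $\theta\wedge\tau=0$, and contracting with $v$ gives $\theta\wedge\iota_v\tau=\theta(v)\,\tau$. Hence
$$\theta_k\wedge f^*\beta=\sum_j\theta_k(v_j)\,\eta\wedge d\theta_j=\eta\wedge d\theta_k.\qedhere$$
\end{proof}

For a surface with free tangent sheaf we can take $\eta=1$, and (\ref{beta}) is then the one-form whose value on $v_k$ is $\sum_j\theta_j([v_k,v_j])$. This is the analogue, for the Lie algebroid $\cT_Y$ with its frame, of the modular character of a Lie algebra.

\subsection{Extension of the dual frame}

\begin{proposition}\label{extension}
The forms $\theta_1,\dots,\theta_\ell$ extend to regular forms on $\tY$.
\end{proposition}
\begin{proof}
Suppose that $\theta=\theta_k$ does not extend, and let $E$, $W$, $m$ and $\alpha$ be as in Proposition~\ref{pole}. Since $f$ is finite, $f(W)$ has dimension $n-2$. Choose regular functions $s_1,\dots,s_{n-2}$ on $X$ that are algebraically independent on $f(W)$, and put
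$$\eta=f^*(ds_1\wedge\dots\wedge ds_{n-2}),$$
with $\eta=1$ if $n=2$. Let $\beta$ be given by Lemma~\ref{structure}. We compare the orders along $E$ of the two sides of (\ref{key}).

The form $\eta$ is regular on $\tY$, and $\eta|_E$ is the pull-back of a non-zero rational form of top degree on $W$. As $\alpha$ is non-zero on the general fibre of $E\to W$, we have $\eta|_E\wedge\alpha\neq0$. On the other hand $\eta|_E\wedge d\alpha=0$, since it is an $n$-form on a variety of dimension $n-1$. By (\ref{derivative}) and (\ref{shape}) this gives
$$\eta\wedge d\theta=z^{-m}\left(-(-1)^{n}\,m\,\frac{dz}{z}\wedge\eta|_E\wedge\alpha+O(z)\right),$$
and as $m\neq 0$ we find
\begin{equation}\label{left}
\ord_E(\eta\wedge d\theta)=-m.
\end{equation}

Next, let $\rho:\tX\to X$ be a resolution. The subvariety $f(W)$ has codimension two, so by property (E) the form $\rho^*\beta$ is regular over an open set $U\subset X$ containing the generic point of $f(W)$. Since $\rho$ is proper, the rational map $\tY\dashrightarrow\tX$ is defined at the generic point of $E$, which it sends into $\rho^{-1}(U)$. Therefore $f^*\beta$ is regular at the generic point of $E$. Writing $\beta_E$ for its restriction to $E$, we get
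$$\theta\wedge f^*\beta=z^{-m}\left(\alpha\wedge\beta_E+O(z)\right).$$
But $\alpha\wedge\beta_E$ is again an $n$-form on $E$, so it is zero and
\begin{equation}\label{right}
\ord_E(\theta\wedge f^*\beta)>-m.
\end{equation}
Together (\ref{left}) and (\ref{right}) contradict (\ref{key}).
\end{proof}

\subsection{Smooth factors}
To pass from forms back to vector fields we use a variant of the argument of van Straten and Steenbrink~\cite{svs}.

\begin{lemma}\label{zero}
Let $\theta$ be a reflexive one-form on $Y$ that extends to a regular form on $\tY$, and let $v$ be a vector field near $y$ that vanishes at $y$. Then $\theta(v)(y)=0$.
\end{lemma}
\begin{proof}
Let $\tilde v$ be the lift of $v$ given by (a) in section~\ref{background}. The pull-back of the function $\theta(v)$ is obtained by evaluating a regular form on $\tilde v$, so it is enough to find a zero of $\tilde v$ in $\pi^{-1}(y)$.

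For $k$ sufficiently large, $\pi$ is the blow-up of the ideal $I=\pi_*\cO_{\tY}(-kF)$. As $\tilde v$ is logarithmic along $\Delta$ we have $v(I)\subset I$, and by assumption $v(\fm_y)\subset\fm_y$. So $v$ induces a derivation of degree zero of the graded algebra $\bigoplus_jI^j/\fm_yI^j$, whose Proj is the scheme-theoretic fibre over $y$, and on that fibre it agrees with $\tilde v$. This derivation generates a one-parameter subgroup of $GL(I/\fm_yI)$ that preserves the fibre. Its Zariski closure is connected and commutative, so by Borel's theorem it has a fixed point in the fibre. The vector field $\tilde v$ preserves the maximal ideal of this point, i.e.\ it vanishes there.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{summand}
Let $Y\to X$ be a Galois cover, where $X$ has rational singularities in codimension two, or more generally has property \textup{(E)}. If $w_1,\dots,w_r$ is a basis of a free direct summand of $\cT_{Y,y}$, then the tangent vectors $w_1(y),\dots,w_r(y)$ are linearly independent, and there is an isomorphism of analytic germs
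$$(Y,y)\cong(Y',y')\times(\C^r,0).$$
\end{theorem}
\begin{proof}
By Theorem~\ref{KS} we are in the setting of this section. Suppose that $w=\sum_ic_iw_i$, with $c_i\in\C$, vanishes at $y$. By Proposition~\ref{extension} and Lemma~\ref{zero} we have $\theta_k(w)(y)=0$ for all $k$. As the $\theta_k$ span $T^*/N'$, it follows that $\theta(w)(y)=0$ for every $\theta\in T^*$. The $w_i$ are a basis of a direct summand, so there are $\psi_i\in T^*$ with $\psi_i(w_j)=\delta_{ij}$, and we conclude that $c_i=\psi_i(w)(y)=0$.

The second assertion follows from the first by Rossi's theorem~\cite{rossi}, which says that a reduced analytic germ carrying $r$ vector fields that are linearly independent at the base point splits off a factor $(\C^r,0)$.
\end{proof}

When $r=n$ the germ $Y'$ is a reduced point, and we obtain:

\begin{theorem}\label{smooth}
Let $Y$ be a Galois cover of a variety with rational singularities in codimension two, for instance of a smooth variety. If $\cT_Y$ is locally free, then $Y$ is smooth.
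\end{theorem}

\section{Flat and split tangent sheaves}\label{flat}
We now start from a variety $X$ and use its tangent sheaf to produce the cover. If $f:Y\to X$ is \'etale over $X_{\reg}$ then $\cT_Y$ is the reflexive hull of $f^*\cT_X$, since both sheaves are reflexive and they agree outside a subset of codimension at least two.

\begin{theorem}\label{monodromy}
Let $X$ be a normal variety with rational singularities in codimension two. If the tangent bundle of $X_{\reg}$ has a flat holomorphic connection with finite monodromy, then $X$ is the quotient of a smooth variety by a finite group.
\end{theorem}
\begin{proof}
The kernel of the monodromy defines a finite \'etale Galois cover of $X_{\reg}$, which is algebraic by Riemann's existence theorem. Let $Y$ be the normalization of $X$ in its function field. The analytification of $\cT_Y$ is reflexive, and is free outside a subset of codimension at least two. It is therefore free, so $\cT_Y$ is locally free and Theorem~\ref{smooth} applies.
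\end{proof}

Observe that the connection is allowed to have torsion. In the same way we can treat summands of rank one. Recall that a reflexive sheaf $L$ of rank one is \emph{$\mathbb{Q}$-Cartier} if some reflexive power $L^{[m]}$ with $m>0$ is invertible.

\begin{proposition}\label{lines}
Let $X$ be a normal variety with rational singularities in codimension two, and let $L_1\oplus\dots\oplus L_r$ be a direct summand of $\cT_X$, with each $L_i$ of rank one and $\mathbb{Q}$-Cartier. Then every point of $X$ has a neighbourhood with an abelian Galois cover, \'etale over the smooth locus, all of whose germs split off a factor $(\C^r,0)$. If $r=\dim X$, then $X$ has only abelian quotient singularities.
\end{proposition}
\begin{proof}
After shrinking $X$ we can choose $m$ and trivializations of all the $L_i^{[m]}$. Their $m$-th roots form a $(\mu_m)^r$-torsor over $X_{\reg}$, on which every $L_i$ becomes trivial. Let $Y$ be the normalization of $X$ in a connected component of this torsor. Then $Y\to X$ is Galois with abelian group, and $\cT_Y$ has a free direct summand of rank $r$. Now apply Theorem~\ref{summand}.
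\end{proof}

For surfaces the $\mathbb{Q}$-Cartier condition is automatic, which leads to a classification. We count the smooth germ among the cyclic quotients.

\begin{corollary}
The tangent module of a rational surface singularity is decomposable if and only if the singularity is a cyclic quotient.
\end{corollary}
\begin{proof}
A normal surface germ is isomorphic to the germ of an algebraic surface, and by Artin approximation a non-trivial idempotent endomorphism of its tangent module can then be found on an \'etale neighbourhood (see~\cite{artin} for both facts). The local class group of a rational surface singularity is finite~\cite[Proposition 17.1]{lipmanrat}, so the two summands are $\mathbb{Q}$-Cartier. By Proposition~\ref{lines} the germ is a quotient of $(\C^2,0)$ by a finite abelian group. Such a quotient is toric, and hence a cyclic quotient.

Conversely, a cyclic quotient is of the form $\C^2/G$ with $G$ diagonal and without reflections. Its tangent module is $(\cO\,\partial_1)^G\oplus(\cO\,\partial_2)^G$.
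\end{proof}

\section{Further remarks}\label{further}

\subsection{Comparison with the extension theorems}
In~\cite{svs,flenner,gkkp,grafkovacs,kebekusschnell} smoothness of $Y$ is deduced from the extension of all reflexive one-forms on $Y$. This already fails on the cyclic cover $x^d+y^d+z^d=0$ of the plane when $d\geq4$: contracting the generator of the canonical module with the Euler field gives a one-form of weight $3-d$, which has a pole on the blow-up of the origin. We apply an extension theorem only on $X$, and in degree $n-1$. The comparison of the pole of a form with that of its derivative goes back to~\cite{svs}. What we add is the identity (\ref{key}), which carries information from $X$ to forms on $Y$ that are not invariant.

The results of Graf and Bergner--Graf~\cite{graf,bergnergraf} allow some forms to have poles, but bound the genus of the surface singularity itself, whereas no such bound holds for Galois covers of the plane. Corr\^ea~\cite{correa} has recently given a different criterion for surfaces, in terms of the foliation defined by a derivation. We do not claim that Theorem~\ref{smooth} contains these results, nor those for graded rings, complete intersections or log canonical spaces.

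\subsection{The hypotheses}
Granting the example of~\cite{openai}, neither hypothesis of Theorem~\ref{smooth} can be left out. That surface is a Galois cover of itself, and by Noether normalization it is a finite cover of the plane. Our proofs do not use the example.

The finiteness in Theorem~\ref{monodromy} cannot be left out either. Let $\Gamma\subset SL_2(\mathbb{R})$ be the preimage of the $(2,3,7)$ triangle group, and let
$$U=\{(z_1,z_2)\in\C^2\ :\ z_2\neq0,\ \mathrm{Im}(z_1/z_2)>0\}.$$
If $k$ is prime to $42$, the group generated by $\Gamma$ and the scalars $\mu_{2k}$ acts freely on $U$. It acts linearly, so the quotient has flat tangent bundle. The description of automorphic forms as sections on the orbifold line identifies this quotient with the complement of the vertex in
$$\Spec\bigoplus_{j\geq0}H^0\left(\mathbb{P}^1,\lfloor jkD\rfloor\right),\qquad D=K_{\mathbb{P}^1}+\tfrac12p_1+\tfrac23p_2+\tfrac67p_3.$$
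The geometric genus of the vertex is $\sum_{j\geq0}h^1(\mathbb{P}^1,\lfloor jkD\rfloor)$, see~\cite{pinkham}. As $\deg D>0$ it vanishes for large $k$. The singularity is then rational, but it is not a quotient singularity because its local fundamental group is infinite.

We leave open whether Theorem~\ref{monodromy} holds for infinite unitary monodromy, and whether Theorem~\ref{smooth} holds for covers of all log canonical varieties of dimension at least three. In the latter case the form $\beta$ can have logarithmic poles, and the proof of (\ref{right}) no longer applies.

\end{document}
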